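\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\one}{\mathbf 1}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Remark}[Proposition]{Remark}
\newtheorem{Question}{Question}

\begin{document}
\title[Basins of invariant graphs]{On the basins of invariant graphs for weakly dissipative twist maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
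\subjclass[2020]{Primary 37E40; Secondary 37J40, 37C70, 70K65}
\keywords{Dissipative twist map, invariant graph, basin of attraction, capture into resonance}

\begin{abstract}
When the dissipation of a twist map is weak compared with its distance from
integrability, the invariant graph competes with periodic sinks and is in
general only a local attractor. We show that it still attracts most of the
phase space. For a perturbation of size $\eps$ and a drift associated with a
Diophantine frequency, the basin misses an area $O(\sqrt\eps)$ of a given
bounded annulus, uniformly over all dissipation rates. The exponent is
optimal. Without assuming closeness to integrability, we compute the
probability of capture by an invariant circle or a periodic sink as the
dissipation tends to zero, up to an error controlled by the area of the
chaotic set. This extends the capture law of Goldreich--Peale and Henrard to
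non-integrable maps. In any dimension, the graph attracts all but a small
volume under perturbations of size $(1-\lambda)^\gamma$, for every $\gamma>0$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
An invariant graph of a dissipative twist map describes the long-time
behaviour of the system only to the extent that orbits reach it. The
existence of such graphs is well studied. Graph transforms produce them when
the dissipation dominates the perturbation, and in that range they attract
every orbit \cite{KMW}. For weaker dissipation they are obtained from
conformally symplectic KAM theory \cite{CC09,CCL1} or from normal forms
\cite{Ma,LW}. These methods give attraction only in a small neighborhood of
the graph; see also \cite{CCL2}. For the destruction of the graphs, see
\cite{SW,ZZ}.

In the weakly dissipative range the graph is not the only attractor. Elliptic
periodic orbits of the conservative map become sinks, and very many of them
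may coexist \cite{FGHY}. The way in which the attractors share the phase
space is the problem of capture into resonance in celestial mechanics
\cite{GP,He}. Their basins have been measured numerically \cite{CC08,BDG},
and low-order resonances have been studied analytically \cite{BC}. The
rigorous theory of capture starts from an integrable system
\cite{Ar,Ne,BF,AKN}. It does not cover a fixed non-integrable map whose
dissipation tends to zero. In that limit an orbit must cross infinitely many
resonances, each with its own chaotic layer, before it reaches the graph.
We know of no earlier lower bound for the basin of the graph that remains
positive in this limit.

We work with the family
\begin{equation}\label{family}
 F^\phi_{\lambda,\alpha}(x,y)
 =\bigl(x+\alpha+\lambda y+\phi(x),\ \lambda y+\phi(x)\bigr)
\end{equation}
on $\T\times\R$, where $0<\lambda\le1$ and $\phi\in C^\infty(\T)$ has zero
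mean. For $\lambda<1$, the two-parameter family of Li and Wang \cite{LW}
reduces to \eqref{family} by a vertical translation. With $\vartheta=y\,dx$,
the form $(F^\phi_{\lambda,\alpha})^*\vartheta-\lambda\vartheta$ is exact.
In particular, area is multiplied by $\lambda$.

\begin{Definition}
The \emph{basin} of a compact invariant set is the set of points whose forward
orbit converges to it.
\end{Definition}

\subsection{Notation}
We put $h=1-\lambda$. Lebesgue measure on the phase space is $m$, and $|E|$
is the measure of a set $E\subset\R$. The mean of a periodic function is
$\langle u\rangle$. A vector $\omega\in\R^d$ is \emph{Diophantine} if
$\|k\cdot\omega\|_{\R/\Z}\ge c|k|^{-s}$ for some $c,s>0$ and all
$k\in\Z^d\setminus\{0\}$. In angle--action coordinates we write
\[
 R_\omega(\theta,A)=(\theta+\omega,A),\qquad D_\mu(\theta,A)=(\theta,\mu A).
\]
A set $B$ is \emph{invariant} under $f$ if $f(B)=B$. The letters $c$ and $C$
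denote small and large positive constants. They never depend on $\lambda$.

\subsection{The basin of the invariant graph}
If $\|\phi\|_{C^1}\le(1-\sqrt\lambda)^2$, the graph is a global attractor
\cite{KMW}. This bound tends to zero with the dissipation.

\begin{Question}\label{q1}
{\it For a fixed small perturbation, does the invariant graph attract most
orbits, however weak the dissipation is?}
\end{Question}

Let $\omega$ be Diophantine and let $\phi$ be small in a sufficiently high
$C^L$ norm. By the KAM theorem, the conservative map $F^\phi_{1,0}$ has a
smooth invariant graph with rotation number $\omega$. Let
$\alpha(\omega,\phi)=\omega+O(\|\phi\|_{C^L})$ be the mean height of this
graph. Equivalently, $\alpha(\omega,\phi)$ is the drift for which the
corresponding graph of $F^\phi_{1,\alpha}$ has zero mean.

\begin{Theorem}\label{T1}
Let $\omega$ be Diophantine and $R\ge3$. There are $L$, $\eps_0>0$ and $C>0$,
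depending only on $R$ and the Diophantine constants, with the following
property. Suppose that $\eps:=\|\phi\|_{C^L}\le\eps_0$ and
$\alpha=\alpha(\omega,\phi)$. Then, for every $\lambda\in(0,1)$, the map
$F^\phi_{\lambda,\alpha}$ has a Lipschitz invariant graph, and its basin $B$
satisfies
\[
 m\bigl(\T\times[-R,R]\setminus B\bigr)\le C\sqrt\eps .
\]
The exponent $1/2$ cannot be improved.
\end{Theorem}

The new assertion is the estimate on the basin. It involves no relation
between $\eps$ and $\lambda$. The drifts $\alpha(\omega,\phi)$, with $\omega$
in a fixed Diophantine class, fill most of any interval when the class is
large and $\eps$ is small. Some condition on $\alpha$ is needed, since
invariant graphs accumulate, as $\lambda\to1$, on an invariant graph of
$F^\phi_{1,\alpha}$ with zero mean.

\subsection{Capture probabilities}
We now drop the smallness assumption. A \emph{dissipative family} is a
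$C^\infty$ family $F_\lambda$, $\lambda_0<\lambda\le1$, of diffeomorphisms of
$\T\times\R$, isotopic to the identity, such that
$F_\lambda^*\vartheta-\lambda\vartheta$ is exact. Examples are \eqref{family}
with any $\phi$, and the period map of the spin--orbit equation
$\ddot x+\eta(\dot x-\nu)+\partial_xV(x,t)=0$ in the variables $x$ and
$y=\dot x-\nu$.

\begin{Question}\label{q2}
{\it As $\lambda\to1^-$, with what probability does an orbit converge to a
given attractor? Can this probability be read from the conservative map?}
\end{Question}

\begin{Definition}
A smooth embedded circle $\Gamma$ is a \emph{KAM curve} of period $q$ if
$\Gamma,\dots,F_1^{q-1}\Gamma$ are disjoint and there are smooth
area-preserving coordinates near $\Gamma=\{J=0\}$ in which
\[
 F_1^q(\theta,J)=\bigl(\theta+\omega+\kappa(\theta)J,\ J\bigr)+O(J^2),
\]
with $\omega$ Diophantine and $\langle\kappa\rangle\ne0$.
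If $\Gamma$ is essential, then $q=1$ by exactness. In this case $U(\Gamma)$
is the open region below $\Gamma$, and the \emph{action} of $\Gamma$ is
$\int_\Gamma\vartheta$. If $\Gamma$ is contractible, $U(\Gamma)$ is the union
of the $q$ open discs bounded by its iterates, and the action is the area of
$U(\Gamma)$. We identify a KAM curve with the union of its iterates.
\end{Definition}

For an invariant graph of a twist map, the condition
$\langle\kappa\rangle\ne0$ is automatic. A \emph{centre} $\cA$ is one of the
following sets:
\begin{enumerate}
\item an essential KAM curve of zero action;
\item an elliptic periodic orbit of $F_1$, with irrational rotation number and
nonzero first Birkhoff invariant, which lies above some essential KAM curve
of positive action.
\end{enumerate}
For $\lambda$ close to $1$, a centre continues to an attractor $\cA_\lambda$
(Proposition~\ref{centre}). It is a Lipschitz invariant circle in the first
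case and a periodic sink in the second. Let $B_\lambda$ be its basin. In the
first case we keep only the part of the basin above the circle. The region of
negative action is treated by symmetry.

A KAM curve \emph{surrounds} $\cA$ if $\cA\subset U(\Gamma)$. Such curves are
nested and are determined by their actions. Let $\cK\subset(0,\infty)$ be the
set of these actions. For $a\in\cK$, write $\Gamma_a$ for the curve and $U_a$
for its region. Put
\begin{equation}\label{def-p}
 \Lambda=\bigcup_{a\in\cK}\Gamma_a,\qquad
 a(z)=\inf\{a\in\cK:z\in U_a\},\qquad
 p(a)=\exp\Bigl(-\int_{(0,a)\setminus\cK}\frac{dt}{t}\Bigr).
\end{equation}
The \emph{chaotic set} $\cC$ consists of the points that lie on no KAM curve
and in no region $U(\Gamma)$ with $\Gamma$ not surrounding $\cA$. All these
objects depend only on $F_1$.

\begin{Theorem}\label{T2}
Let $\cA$ be a centre of a dissipative family, and let $b$ be any weak-$*$
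limit point of $\one_{B_\lambda}$ in $L^\infty$ as $\lambda\to1^-$. For
$a\in\cK$ put $n(a)=a^{-1}\int_{U_a}b\,dm$. Then the following assertions
hold.
\begin{enumerate}
\item For almost every $z\in\Lambda$, we have $b(z)=n(a(z))$.
\item For every $a\in\cK$,
\begin{equation}\label{law}
 0<p(a)\le n(a)\le p(a)+\int_{\cC\cap U_a}\frac{dm(z)}{a(z)} .
\end{equation}
\item If $\cC\cap U_a$ has zero area, then $\one_{B_\lambda}$ converges
weak-$*$ on $U_a$ to $p(a(z))\,\one_\Lambda(z)$.
\end{enumerate}
\end{Theorem}

For an initial condition with probability density $\rho$, the probability of
lying in $B_\lambda$ is $\int\rho\,\one_{B_\lambda}\,dm$. Thus $b$ is the
limiting probability of capture in the sense of Arnold \cite{Ar}. By
\eqref{law}, every centre keeps a positive probability in the limit. The lower
bound holds whatever the dynamics in the gaps between KAM curves may be.

\begin{Remark}
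A gap $(a_-,a_+)$ of $\cK$ contributes the factor $a_-/a_+$ to $p$. Suppose
that $F_1$ is integrable, with an island of area $S$ lying between the actions
$a_-$ and $a_+=a_-+S$. An orbit arriving from above then passes the island
with probability $a_-/a_+$ and is captured with probability $S/a_+$. This is
the law of Goldreich and Peale \cite{GP}, in the form given by Henrard
\cite{He}. Theorem~\ref{T2} shows that, for a non-integrable map, the factors
of all the gaps multiply, and that only the chaotic set can alter the result.
We do not determine its contribution when it has positive area.
\end{Remark}

The idea of computing capture probabilities from fluxes of area is classical
\cite{He,Ne,AKN}. Usually one follows an orbit through the separatrix. Here we
follow no orbit. The basin is an invariant set, so it satisfies an exact flux
identity on every invariant curve of the conservative map. We integrate this
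identity over the KAM curves.

\subsection{Higher dimension}
Let $x\in\T^d$, $y,\alpha\in\R^d$ and $\phi=\nabla V$ in \eqref{family}. For
$d=1$, Li and Wang \cite{LW} obtained a locally attracting graph under
analytic perturbations of size $(1-\lambda)^\gamma$, for any $\gamma>0$.

\begin{Question}\label{q3}
{\it In this range, does the graph attract most orbits when $d\ge2$, although
invariant tori no longer separate the phase space?}
\end{Question}

\begin{Theorem}\label{T3}
Let $d\ge1$, let $\alpha\in\R^d$ be Diophantine, and let $\gamma>0$ and
$R\ge1$. There are $L$, $\eps_0>0$ and $C>0$ with the following property. If
$0<\lambda<1$ and $V\in C^\infty(\T^d)$ satisfy
\[
 \eps:=\|V\|_{C^L}\le\min\{\eps_0,(1-\lambda)^\gamma\},
\]
then $F^{\nabla V}_{\lambda,\alpha}$ has a Lipschitz invariant graph whose
basin $B$ satisfies
\[
 m\bigl(\T^d\times\{|y|\le R\}\setminus B\bigr)\le C\eps^{1/(25d)} .
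\]
\end{Theorem}

The exponent is not meant to be sharp. For $d\ge2$ we do not know whether the
condition $\eps\le(1-\lambda)^\gamma$ can be removed. For extremely weak
dissipation, Arnold diffusion may be faster than the drift.

\subsection*{Organization}
Section~\ref{S2} contains the normal forms and the required facts from KAM
theory. Section~\ref{S3} establishes the flux estimate and proves
Theorem~\ref{T1}. Section~\ref{S4} passes to the limit $\lambda\to1$ and
proves Theorem~\ref{T2}. Section~\ref{S5} proves Theorem~\ref{T3} by bounding
the speed of backward orbits.

\section{Normal forms and invariant curves}\label{S2}

\subsection{Separating the dissipation}
Fix $a\in\R^d$ and put $J=A-a$. A function $W(\theta,J)$ generates an exact
symplectic map $C_W:(\theta,J)\mapsto(\theta',J')$ through
\[
 J=J'+W_\theta(\theta,J'),\qquad \theta'=\theta+W_J(\theta,J').
\]
Let $\tau$ be a small vector parameter whose first component is $h$. Give
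weight $1$ to $J$ and weight $2$ to $\tau$. We write $W=O_w(n)$ if the Taylor
series of $W$ in $(J,\tau)$ has no term of weight less than $n$. In that case
the derivatives of $W$ of order $j\le n$ in $(\theta,J)$ satisfy
\begin{equation}\label{weight}
 |\partial^jW|\le C\|W\|_{C^n}\bigl(|J|+|\tau|^{1/2}\bigr)^{n-j}.
\end{equation}
The next lemma is a Birkhoff normal form with parameters. The weighted
bookkeeping follows \cite[Section~3]{LW}.

\begin{Lemma}\label{nf}
Let $f_\tau=G_\tau\circ D_\mu$, with $\mu=(1-h)^q$, be a smooth family defined
near $\{A=a\}$. Assume that $G_\tau$ is exact symplectic and that
$G_0(\theta,a)=(\theta+\omega,a)$, with $\omega$ Diophantine. For every $r$
there is a smooth family of exact symplectic changes of coordinates, fixing
$\{A=a\}$ pointwise when $\tau=0$, after which
\begin{equation}\label{normal}
 f_\tau=R_\omega\circ C_{\overline W+Z}\circ D_\mu,\qquad Z=O_w(r+1),
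\end{equation}
where $\overline W$ is a polynomial in $(J,\tau)$.

Suppose moreover that $G_\tau=R_\omega C_W$ on a bounded ball in $J$, with
$\|W-|J|^2/2\|_{C^L}\le\eps$, where $L$ is large and $\eps$ is small. Then
\eqref{normal} holds on a slightly smaller ball. There the change of
coordinates minus the identity, $\overline W-|J|^2/2$ and $Z$ are all
$O(\eps)$ in $C^{r+1}$.
\end{Lemma}

\begin{proof}
The map $R_\omega^{-1}G_0$ is symplectic and fixes $\{J=0\}$ pointwise. Hence
$G_\tau=R_\omega C_W$ near this torus, with $W=O_w(2)$. If $u=O_w(j)$ and
$v=O_w(n)$ with $j,n\ge2$, the defining equations give
\[
 C_uC_v=C_{u+v+O_w(j+n-1)},\qquad C_v^{-1}=C_{-v+O_w(2n-1)} .
\]
Suppose that the terms of $W$ of weight less than $n$ do not depend on
$\theta$, and let $W_n$ be the part of weight $n$. Let $\chi$ be homogeneous of
weight $n$. We have $D_\mu C_\chi D_\mu^{-1}=C_{\chi'}$, where
$\chi'=\mu\,\chi\circ D_\mu^{-1}$. Since $D_\mu^{-1}$ changes $J$ by $O_w(2)$,
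we get $\chi'=\chi+O_w(n+1)$. Therefore
\[
 C_\chi^{-1}\,(R_\omega C_WD_\mu)\,C_\chi=R_\omega C_{W'}D_\mu,\qquad
 W'=W+\chi-\chi\circ R_\omega+O_w(n+1).
\]
The equation $\chi\circ R_\omega-\chi=W_n-\langle W_n\rangle$ has a smooth
zero-mean solution, with a fixed loss of derivatives. Performing this step
for $n=2,\dots,r$ proves \eqref{normal}. At $\tau=0$ each $\chi$ is $O(|J|^2)$,
so the torus is fixed pointwise.

Under the last assumption, each $\chi$ is a polynomial in $(J,\tau)$ with
coefficients of size $O(\eps)$. Each step thus changes $W$ by $O(\eps)$, which
gives the stated bounds.
\end{proof}

The lemma applies to $f=F_\lambda^q$ near a KAM curve of a dissipative family.
We normalize $A$ so that it increases outwards, or upwards, and
$A\,d\theta-\vartheta$ is exact. The level $\{A=t\}$ then encloses area $t$ in
the contractible case and has action $t$ in the essential case. The map
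$G=fD_\mu^{-1}$ is exact area-preserving.

In the coordinates of \eqref{normal}, put $\Omega=\omega+\partial_J\overline W$
and $G^0(\theta,A)=(\theta+\Omega,A)$. For a KAM curve,
$\partial_A\Omega=\langle\kappa\rangle\ne0$ at $J=h=0$. Fix an integer $l\ge1$
and take $r\ge l+6$. Multiply $Z$ by a cutoff function in $J$ at scale $w$,
where $w\ge\sqrt h$. By \eqref{weight}, the map $G$ agrees on $\{|J|\le3w\}$
with an exact area-preserving map $\widetilde G$, defined on a fixed annulus,
such that
\begin{equation}\label{cutoff}
 \|\widetilde G-G^0\|_{C^l}\le Cw^6 .
\end{equation}
In the situation of the last part of Lemma~\ref{nf}, the right side is
$C\eps w^6$, and $w$ need only be bounded.

We also need the analogue at an elliptic centre of period $q$. Choose an
affine area-preserving complex coordinate $z$ centred at the continued
periodic point, in which $DF_1^q$ is the rotation by $2\pi\omega$. Put
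$A=\pi|z|^2$, so that $D_\mu z=\sqrt\mu\,z$. The map $G=F_\lambda^qD_\mu^{-1}$
preserves area and fixes $0$. Give weight $1$ to $z$ and $\bar z$, and weight
$2$ to $h$. The induction above now starts at weight $3$ and is the usual
Birkhoff normalization. Its divisors are $e^{2\pi ik\omega}-1$ for finitely
many $k\ne0$. It gives
\begin{equation}\label{elliptic}
 G(z)=e^{2\pi i\Omega(A,h)}z+O\bigl(|z|(|z|+\sqrt h)^{r-1}\bigr),\qquad
 \partial_A\Omega(0,0)\ne0,
\end{equation}
with the corresponding bounds on derivatives. Passing to angle--action
variables on $\{w/2\le A\le3w\}$ costs a fixed power of $w$. For $r$ large and
$w\ge\sqrt h$, we therefore obtain \eqref{cutoff} with $\widetilde G=G$ on this
annulus.

\subsection{Local attraction}
The following is the standard graph transform, with the dependence on $h$ made
explicit as in \cite{LW}.

\begin{Lemma}\label{core}
Let $f(\theta,J)=(\theta+\Omega(J),\lambda J)+Q(\theta,J)$ on
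$\T^d\times\{|J|\le t\}$, with $\|D\Omega\|\le M$. There is $c=c(M)>0$ such
that, if $\|DQ\|\le ch^2$ and $\|Q\|_\infty\le ht$, then $f$ has a Lipschitz
invariant graph which attracts the whole domain. Its height is at most
$\|Q\|_\infty/h$, and its slope is at most $h$.
\end{Lemma}

\begin{proof}
Put $e=\|DQ\|$ and $\ell=h/(4M+4)$. For $c$ small,
$e(1+\ell)^2+M\ell^2\le h\ell$. Let $u$ be $\ell$-Lipschitz with $|u|\le t$.
The first component of $f(\theta,u(\theta))$ differs from $\theta$ by a
function with Lipschitz constant at most $M\ell+e(1+\ell)<1$. The image of the
graph of $u$ is thus the graph of a function $\mathcal Tu$. We have
$|\mathcal Tu|\le\lambda\|u\|_\infty+\|Q\|_\infty\le t$, and the Lipschitz
constant of $\mathcal Tu$ is at most
\[
 \frac{\lambda\ell+e(1+\ell)}{1-M\ell-e(1+\ell)}\le\ell .
\]
Comparing the images of $(\theta,u(\theta))$ and $(\theta,v(\theta))$ gives
\[
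 \|\mathcal Tu-\mathcal Tv\|_\infty
 \le\bigl(\lambda+e+\ell(M+e)\bigr)\|u-v\|_\infty\le(1-h/2)\|u-v\|_\infty .
\]
The fixed point of $\mathcal T$ is the required graph. Every point of the
domain lies on a constant graph, and the iterates of that graph converge to it.
\end{proof}

\subsection{Integration over invariant curves}
We use the KAM theorem of Lazutkin and P\"oschel \cite{La,Po}; see \cite{Sh}
for the statement for maps with explicit constants. These references describe
the curves in parametrized form. Eliminating the angle gives the following
version. Let $\mathrm{DC}(\nu)$ be the set of $\omega\in\R$ with
$\|k\omega\|_{\R/\Z}\ge\nu k^{-2}$ for all $k\ge1$.

\begin{Proposition}\label{kam}
There is an integer $l$ with the following property. Let $\Omega$ be real
analytic, with $\Omega'\ne0$, on a compact interval $I$, and let $I'$ be a
compact interval in the interior of $I$. Put
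$G^0(\theta,A)=(\theta+\Omega(A),A)$. Let $0<\nu\le1$, and let $G$ be a
$C^\infty$ exact area-preserving map on $\T\times I$ with
$\|G-G^0\|_{C^l}\le\delta\le c\nu^2$.

Then, for each $u\in I'$ with $\Omega(u)\in\mathrm{DC}(\nu)$, the map $G$ has
a $C^\infty$ invariant graph $A=\psi_u(\theta)$ on which it is smoothly
conjugate to the rotation by $\Omega(u)$. For any two such values $u,u'$,
\[
 |\psi_u-u|\le C\delta/\nu,\qquad
 |\psi_u-\psi_{u'}-(u-u')|\le C\delta\nu^{-2}|u-u'| .
\]
The constants are uniform when $\Omega$ varies in a compact family of
polynomials.
\end{Proposition}

From now on, $l$ in \eqref{cutoff} is this integer. Using all values of $\nu$
at once, we show that the invariant curves reproduce Lebesgue measure up to an
error $\sqrt\delta$.

\begin{Lemma}\label{cover}
Let $G$ be as above, with $\delta$ small, and let $[t_1,t_2]\subset I'$. There
are a Borel set $\cD\subset[t_1,t_2]$ and invariant graphs $\psi_u$, $u\in\cD$,
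such that $|[t_1,t_2]\setminus\cD|\le C\sqrt\delta$ and
$|\psi_u-u|\le C\sqrt\delta$. For every $\theta$ and every bounded Borel
function $e$,
\begin{equation}\label{tv}
 \Bigl|\int_\cD e(\psi_u(\theta))\,du-\int_{t_1}^{t_2}e(t)\,dt\Bigr|
 \le C\sqrt\delta\,\sup|e| .
\end{equation}
Moreover, the numbers $\langle\psi_u\rangle$ cover $[t_1,t_2]$ up to a set of
measure $C\sqrt\delta$.
\end{Lemma}

\begin{proof}
Put $\nu_j=2^jC_0\sqrt\delta$, with $C_0$ large, and
$\cD_j=\{u\in[t_1,t_2]:\Omega(u)\in\mathrm{DC}(\nu_j)\}$. These sets decrease
and are eventually empty, and $|[t_1,t_2]\setminus\cD_j|\le C\nu_j$. Let
$\cD=\cD_0$ and $E_j=\cD_j\setminus\cD_{j+1}$. For $u\in E_j$, take the graph
$\psi_u$ given by Proposition~\ref{kam} with $\nu=\nu_j$.

Graphs with different rotation numbers are disjoint. Hence
$u\mapsto\psi_u(\theta)$ is injective on $\cD$. On $E_j$, its difference
quotients lie within $4^{-j}/2$ of $1$. It therefore sends Lebesgue measure on
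$E_j$ to a measure with density $1+O(4^{-j})$ on the image. Since
\[
 \sum_j4^{-j}|E_j|\le C\sqrt\delta\sum_j2^{-j}\le C\sqrt\delta,
\]
the first integral in \eqref{tv} equals the integral of $e$ over the image of
$\cD$, up to $C\sqrt\delta\sup|e|$. This image has measure at least
$t_2-t_1-C\sqrt\delta$ and lies within $C\sqrt\delta$ of $[t_1,t_2]$. This
proves \eqref{tv}. The same argument applies to $u\mapsto\langle\psi_u\rangle$.
\end{proof}

\section{The flux of an invariant set}\label{S3}

\subsection{The flux estimate}
Let $f=F_\lambda^q$ and $\mu=\lambda^q$, and suppose that $f=G\circ D_\mu$ in
normalized coordinates $(\theta,A)$ on some annulus. For a graph $A=\psi$ in
this annulus, $\{A<\psi\}$ denotes its whole inner side in the cylinder. This
is a disc or the region below an essential curve. For an $f$-invariant Borel
set $B$, put
\[
 N_B(t)=m(B\cap\{A<t\}),\qquad
 \bar n(t)=\frac1{\log(1/\mu)}\int_t^{t/\mu}\frac{N_B(s)}s\,\frac{ds}s .
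\]
Thus $\bar n(t)$ is the relative area of $B$, averaged over one step of the
dissipation.

\begin{Lemma}\label{flux}
Let $0<w\le t_1/2$ and $t_1\le t_2\le2t_1$. Suppose that $G$ agrees on
$\{t_1-w\le A\le t_2+w\}$ with a map as in Proposition~\ref{kam}. Assume that
$\sqrt\delta\le cw$, $(1-\mu)t_1\le cw$ and $N_B(t_1)\le t_1$. Then
\[
 |\bar n(t_2)-\bar n(t_1)|\le C\sqrt\delta/t_1 .
\]
\end{Lemma}

\begin{proof}
Let $\psi_u$, $u\in\cD$, be the graphs of Lemma~\ref{cover}. They lie in the
given annulus, so they are invariant under $G$. Hence $f$ maps the graph of
$\psi_u/\mu$ onto that of $\psi_u$, and inner side onto inner side. Since $B$
is invariant and $f$ multiplies area by $\mu$, we get the exact identity
\begin{equation}\label{identity}
 \mu\,m\bigl(B\cap\{A<\psi_u/\mu\}\bigr)=m\bigl(B\cap\{A<\psi_u\}\bigr).
\end{equation}
Define
\[
 K(\theta,t)=N_B(t_1)+\int_{t_1}^t\one_B(\theta,s)\,ds,\qquad
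 e(\theta,t)=\mu K(\theta,t/\mu)-K(\theta,t).
\]
For any graph $\psi$ we have
$m(B\cap\{A<\psi\})=\int K(\theta,\psi(\theta))\,d\theta$. Thus
\eqref{identity} says that
\begin{equation}\label{zero}
 \int_0^1e(\theta,\psi_u(\theta))\,d\theta=0\qquad(u\in\cD).
\end{equation}
For a horizontal circle,
$\int_0^1e(\theta,t)\,d\theta=\mu N_B(t/\mu)-N_B(t)$. Dividing by $t^2$ and
integrating gives
\begin{equation}\label{horizontal}
 \int_0^1\!\int_{t_1}^{t_2}\frac{e(\theta,t)}{t^2}\,dt\,d\theta
 =\log(1/\mu)\,\bigl(\bar n(t_2)-\bar n(t_1)\bigr).
\end{equation}

The function $K$ is $1$-Lipschitz in $t$, and $|K|\le Ct_1$. Hence
$|e|\le C(1-\mu)t_1$. Apply \eqref{tv} to $e(\theta,t)/t^2$, and then replace
$\psi_u^{-2}$ by $u^{-2}$, using $|\psi_u-u|\le C\sqrt\delta$. For every
$\theta$ this yields
\[
 \Bigl|\int_{t_1}^{t_2}\frac{e(\theta,t)}{t^2}\,dt
 -\int_\cD\frac{e(\theta,\psi_u(\theta))}{u^2}\,du\Bigr|
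 \le C(1-\mu)\frac{\sqrt\delta}{t_1}.
\]
Integrate in $\theta$. The second term vanishes by \eqref{zero}, and the first
is \eqref{horizontal}. Since $1-\mu\le\log(1/\mu)$, the lemma follows.
\end{proof}

Both sides of the last estimate carry a factor $1-\mu$. This is why the result
is uniform in the dissipation.

\subsection{The basin near a centre}

\begin{Proposition}\label{centre}
Let $\cA$ be a centre of a dissipative family. For $\lambda<1$ close to $1$,
there is an attracting Lipschitz invariant circle, or a periodic sink,
$\cA_\lambda$, which tends to $\cA$ as $\lambda\to1$. There are $t_*>0$ and
$C$ such that, in the coordinates of \eqref{normal} or \eqref{elliptic},
\begin{equation}\label{near}
 0\le t-N_{B_\lambda}(t)\le Ct^3\qquad(\sqrt h\le t\le t_*).
\end{equation}
\end{Proposition}

\begin{proof}
Suppose first that $\cA$ is a curve, so that $J=A$. On $\{|A|\le2\sqrt h\}$,
the remainder in \eqref{normal} changes the map by $O(h^3)$ in $C^1$.
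Lemma~\ref{core} gives an invariant graph of height $O(h^2)$ which attracts
this annulus. Its action vanishes, since $F_\lambda$ multiplies actions by
$\lambda$. The region between it and $\{A=t\}$ therefore has area $t$. The
region above it is invariant, and so is $B_\lambda$.

If $\cA$ is an elliptic orbit, \eqref{elliptic} with $r\ge9$ gives
$|f(z)|\le(\sqrt\mu+Ch^2)|z|$ on $\{A\le2\sqrt h\}$. This disc is thus
attracted to the periodic point.

In both cases $N_{B_\lambda}(t)\le t$ for $t\ge\sqrt h$, with equality for
$\sqrt h\le t\le2\sqrt h$. Hence $\bar n(\sqrt h)=1$. For
$\sqrt h\le t\le t_*$ and $t\le t'\le2t$, apply Lemma~\ref{flux} with $w=t/2$.
By \eqref{cutoff} we may take $\delta=Ct^6$, so
\[
 |\bar n(t')-\bar n(t)|\le Ct^2 .
\]
Summing over dyadic scales gives $1-\bar n(t)\le Ct^2$. The function
$s-N_{B_\lambda}(s)$ is nondecreasing. Therefore
$t-N_{B_\lambda}(t)\le(t/\mu)(1-\bar n(t))\le Ct^3$.
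\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
If $\eps\le ch^2$, Lemma~\ref{core} applies to \eqref{family} on every large
annulus, and the graph attracts all orbits. We may thus assume
$h\le C\sqrt\eps$.

By the KAM theorem \cite{Mo,SZ} and the choice of $\alpha$, the map
$F^\phi_{1,\alpha}$ has an invariant graph $y=\psi(x)$ with
$\langle\psi\rangle=0$. On it, the map is conjugate to the rotation by $\omega$
through a diffeomorphism $H$. Given any finite $k$, we have
$\|\psi\|_{C^k}+\|H-\mathrm{Id}\|_{C^k}\le C\eps$ if $L$ is large. The change
of coordinates
\[
 x=H(\theta),\qquad y=\psi(x)+A/H'(\theta)
\]
is exact area-preserving. In these coordinates,
$F^\phi_{\lambda,\alpha}D_\lambda^{-1}$ is $O(\eps)$-close to
$R_\omega C_{A^2/2}$, together with its derivatives in $h$. The last part of
Lemma~\ref{nf} therefore applies on $\{|A|\le10R\}$, with $a=0$ and $\tau=h$.

Now repeat the proof of Proposition~\ref{centre}, with $\delta=C\eps t^6$. For
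$\eps$ small, Lemma~\ref{flux} applies at all scales $t\le R+1$. We obtain an
invariant graph, which is also a Lipschitz graph in the original coordinates,
and \eqref{near} becomes
\[
 t-N_{B_\lambda}(t)\le C\sqrt\eps\,t^3\qquad(\sqrt h\le t\le R+1).
\]
For $t=R+1$, the left side is the area of the set of points between the graph
and $\{A=R+1\}$ that are not in the basin. The level $\{A=R+1\}$ lies above
$\{y=R\}$. The symmetry $(x,y)\mapsto(-x,-y)$ gives the same bound below the
graph.

It remains to show that the exponent is optimal. Fix an odd function
$\phi_0\in C^\infty(\T)$ with $\phi_0(x)=-x$ for $|x|\le1/4$. Let
$\phi=s\phi_0$ with $s>0$ small, and let $h\le s/32$. Choose $y_*\in[1,2)$ with
$\alpha+y_*\in\Z$, and put $x_*=-hy_*/s$. Then $|x_*|\le1/16$, and $(x_*,y_*)$
is a fixed point. For $|x|\le1/4$, the map is linear in $\xi=x-x_*$ and
$\zeta=y-y_*$. It multiplies the quadratic form
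\[
 E(\xi,\zeta)=s\xi^2+(h-s)\xi\zeta+\lambda\zeta^2
\]
by $\lambda$. For small $s$ we have
$\frac12(s\xi^2+\zeta^2)\le E\le2(s\xi^2+\zeta^2)$. The ellipse
$\{E\le s/200\}$ thus lies in $\{|x|\le1/4,\ |y|\le3\}$ and is attracted to the
fixed point. This point is not on the graph, which is close to $\{y=0\}$. The
ellipse has area at least $c\sqrt s$, and $\eps=s\|\phi_0\|_{C^L}$.
\end{proof}

\section{The limit of vanishing dissipation}\label{S4}

\subsection{The curves surrounding a centre}
Every power of $F_1^q$ is minimal on each component of a KAM curve. Two KAM
curves that meet therefore coincide. Consequently, the regions $U_a$ are
nested. Their actions are strictly increasing. Among curves of the same type
this is clear. A contractible curve surrounding an elliptic centre lies above
an essential curve of positive action, and below every essential curve that
surrounds the centre. Its action is therefore smaller than the action of any
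curve of the latter kind.

The sets $\cK$ and $\Lambda$, and the union of all KAM curves, are projections
of Borel sets in Polish spaces, so they are Lebesgue measurable. The function
$a(z)$ is Borel.

Let $\Gamma$ be any KAM curve, and use the coordinates of Lemma~\ref{nf} at
$h=0$. Combine \eqref{cutoff} with Lemma~\ref{cover}. The resulting graphs
$\psi_u$ are KAM curves, since $F_1^q$ is a twist map in these coordinates. We
obtain the following property.
\begin{enumerate}
\item[(S)] For small $w$, each of the levels $\{J=\pm w\}$ lies between two KAM
curves which are within $Cw^3$ of it.
\end{enumerate}
The same holds for the levels $\{A=w\}$ near an elliptic centre. In
particular, KAM curves accumulate on $\Gamma_t$ from both sides when
$t\in\cK$. Hence $\{z:a(z)=t\}=\Gamma_t$ for $t\in\cK$.

Near the centre, the last assertion of Lemma~\ref{cover} gives
$|[t,2t]\setminus\cK|\le Ct^3$. The integral in \eqref{def-p} thus converges,
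and
\begin{equation}\label{p0}
 p>0,\qquad p(t)\to1\quad\text{as }t\to0 .
\end{equation}

\subsection{The limiting density}

\begin{proof}[Proof of Theorem~\ref{T2}]
All limits below are taken along a sequence $\lambda\to1$ for which
$\one_{B_\lambda}\to b$.

\smallskip\noindent
\emph{Invariance and support.}
For a continuous function $\varphi$ with compact support,
$\int_{B_\lambda}\varphi\circ F_\lambda\,dm
=\lambda^{-1}\int_{B_\lambda}\varphi\,dm$. In the limit, $b\circ F_1=b$.

Let $\Gamma$ be a KAM curve of positive action which does not surround $\cA$.
Let $a>0$ be the value of the normalized coordinate $A$ on one of its
components. By \eqref{normal}, we have $A\circ F_\lambda^q=\mu a+O(h^2)<a$ on
$\{A=a\}$ for small $h$. The inner side of this level is therefore forward
invariant under $F_\lambda^q$. It stays away from $\cA_\lambda$, so it does not
meet $B_\lambda$. Hence $b=0$ on $U(\Gamma)$.

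If $\cA$ is a curve, then $b=0$ below $\cA$ by the definition of $B_\lambda$.
For either type of centre, we conclude that $B_\lambda$ lies above an essential
curve of nonnegative action, and that $b=0$ below every essential KAM curve of
nonpositive action. By (S), a KAM curve other than $\cA$ which does not
surround $\cA$ lies in the region of another such curve. The union of these
open regions is a countable union of them. Thus
\begin{equation}\label{support}
 b=0\quad\text{almost everywhere outside }\Lambda\cup\cC .
\end{equation}

\smallskip\noindent
\emph{The differential equation on $\cK$.}
Let $\nu$ be the image of the measure $b\,dm$ under $z\mapsto a(z)$, and put
$N(t)=\nu([0,t])$. For $a\in\cK$ we have $N(a)=\int_{U_a}b\,dm=a\,n(a)$. We
claim that $N$ is differentiable at every $a\in\cK$, and that
\begin{equation}\label{ode}
 N'(a)=N(a)/a .
\end{equation}
We write the proof for period $1$. For period $q$, one works with
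$F_\lambda^q$ near one component. Since $b$ is invariant, both the action and
$N$ are $q$ times the corresponding quantities for that component.

Use the coordinates of Lemma~\ref{nf} at $\Gamma_a$. They depend smoothly on
$h$. Hence $N_{B_\lambda}(t)$ converges to
$\widetilde N(t)=\int_{\{A<t\}}b\,dm$, where $A$ is the coordinate at $h=0$.
The convergence is uniform because these functions are $1$-Lipschitz, and so
$\bar n(t)\to\widetilde N(t)/t$. Also $\widetilde N(a)=N(a)$.

We have $N_{B_\lambda}(t)\le t$. This is clear for a contractible curve. For
an essential one, it holds because $B_\lambda$ lies above a curve of
nonnegative action. Fix a small $w$. For $h$ small enough, Lemma~\ref{flux}
applies on $[a-w,a]$ and on $[a,a+w]$, with $\delta=Cw^6$. In the limit,
\[
 \frac{\widetilde N(a\pm w)}{a\pm w}=\frac{N(a)}a+O(w^3).
\]
By (S), the level $\{A=a\pm w\}$ lies between two curves surrounding $\cA$,
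each within $Cw^3$ of it. The number $a\pm w$ lies between their actions. By
monotonicity, $N(a\pm w)=\widetilde N(a\pm w)+O(w^3)$. This proves
\eqref{ode}.

On a set where a monotone function has a finite derivative, its Stieltjes
measure is absolutely continuous, with that derivative as density. Therefore
\begin{equation}\label{density}
 \nu|_\cK=\frac{N(t)}t\,\one_\cK\,dt .
\end{equation}
Likewise, (S) shows that $z\mapsto a(z)$ sends $m|_\Lambda$ to Lebesgue measure
on $\cK$.

\smallskip\noindent
\emph{Proof of (1).}
The map $F_1$ is uniquely ergodic on each $\Gamma_a$. The Birkhoff averages of
a continuous function thus converge, at every point of $\Lambda$, to a function
of $a(z)$. Each set $\Lambda\cap U_a$ is invariant and has finite area. On it,
continuous functions are dense in $L^1$, and Birkhoff averaging does not
increase the $L^1$ norm. Every bounded invariant function on $\Lambda$ is
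therefore almost everywhere a function of $a(z)$. For $b$, this function is the
density of $\nu|_\cK$, which equals $n$ by \eqref{density}.

\smallskip\noindent
\emph{Proof of (2) and (3).}
Put $P(t)=tp(t)$. This function is positive and locally Lipschitz on
$(0,\infty)$, and $P'=\one_\cK P/t$ almost everywhere. By \eqref{density}, we
have the following identity of measures:
\[
 d\Bigl(\frac NP\Bigr)=\frac{d\nu}P-\frac{N}{tP}\,\one_\cK\,dt
 =\one_{(0,\infty)\setminus\cK}\,\frac{d\nu}P .
\]
Passing to the limit in \eqref{near}, and using (S), gives $N(t)/t\to1$ as
$t\to0$. By \eqref{p0}, $N(t)/P(t)\to1$ as well. Integrate from $0$ to
$a\in\cK$ and use \eqref{support}. We obtain the exact formula
\begin{equation}\label{exact}
 n(a)=p(a)+\int_{\cC\cap U_a}\frac{p(a)}{p(a(z))}\,\frac{b(z)}{a(z)}\,dm(z).
\end{equation}
Since $0\le b\le1$ and $p$ is nonincreasing, \eqref{law} follows.

If $\cC\cap U_a$ has zero area, then (1), \eqref{support} and \eqref{exact}
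give $b=p(a(z))\one_\Lambda$ on $U_a$. Every limit point is then the same
function, which proves (3).
\end{proof}

\section{Higher dimension}\label{S5}

The map multiplies volume by $\lambda^d$. We show that $|y|$ grows along
backward orbits at almost the rate $\lambda^{-n}$ at most. The preimages of a
small piece of the basin are then confined to balls which they almost fill.
Throughout this section $F_\lambda=F^{\nabla V}_{\lambda,\alpha}$, so that
$F_\lambda=F_1\circ D_\lambda$, and
\[
 \sigma=\eps^{1/(24d)} .
\]

\subsection{An almost invariant distance}
The next lemma uses Lochak's approximation by periodic frequencies \cite{Lo}.
It also uses the interpolation of a near-identity symplectic map by a
Hamiltonian flow \cite{BG}, of which we need only a finite-order version.

\begin{Lemma}\label{distance}
If $L$ is large and $\eps$ is small, then for every $y_0\in\R^d$ there are
$r\in[\sigma^{3d+2},\sigma^2]$ and a smooth function $\varrho$ such that, on
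$\T^d\times\{|y-y_0|\le2r\}$,
\[
 \bigl|\varrho-|y-y_0|\bigr|\le C\sigma r,\qquad
 |\nabla_y\varrho|\le1+\sigma,\qquad
 |\varrho\circ F_1-\varrho|\le\sigma^2\eps^{1/\gamma}.
\]
\end{Lemma}

\begin{proof}
By Dirichlet's theorem, there are an integer $1\le q\le\sigma^{-3d}$ and
$k\in\Z^d$ with $|q(\alpha+y_0)-k|\le\sqrt d\,\sigma^3$. Put
\[
 y_*=k/q-\alpha,\qquad r=\sigma^2/q,\qquad v=(y-y_*)/r .
\]
Then $|y_0-y_*|\le\sqrt d\,\sigma r$, and
\[
 F_1(x,v)=\bigl(x+k/q+rv+\nabla V(x),\ v+\nabla V(x)/r\bigr).
\]
Up to a translation, this map is $O(r)$-close to the identity in $C^{L-1}$ on
$\{|v|\le6\}$. Since $qr\le1$, its first $q$ iterates differ from those for
$V=0$ by at most
\[
 \beta=Cq\eps/r\le C\sigma^{18d-2}\le C\sigma^{16}
\]
in $C^{L-2}$ on $\{|v|\le5\}$. In particular, $f=F_1^q$ is exact symplectic and
$\beta$-close to the time-one map $\Phi_{H_0}$ of $H_0=\sigma^2|v|^2/2$.

Suppose that $f=\Phi_{H_j}\circ C_{W_j}$, with $H_j=H_0+O(\beta)$ and
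$W_j=O(\beta\sigma^{2j})$. This holds for $j=0$. Put $H_{j+1}=H_j+W_j$. Both
$\Phi_{H_j}^{-1}\Phi_{H_{j+1}}$ and $C_{W_j}$ equal the identity plus the
Hamiltonian vector field of $W_j$, up to $O(\beta\sigma^{2j+2})$. The same
representation therefore holds for $j+1$. Each step costs a fixed number of
derivatives and a small part of the domain. After $M$ steps we obtain a
function $H$ such that, on $\{|v|\le4\}$,
\[
 \|H-H_0\|_{C^1}\le C\beta,\qquad |H\circ f-H|\le C\sigma^{2M}.
\]
Define
\[
 K=\frac2{q\sigma^2}\sum_{i=0}^{q-1}H\circ F_1^i,\qquad
 \varrho=r\sqrt{K+\sigma^2}.
\]
On $\{|v|\le3\}$ we have $\|K-|v|^2\|_{C^1}\le C\sigma^{14}$. The sum
telescopes under $F_1$, so $|K\circ F_1-K|\le C\sigma^{2M-2}$. The first
estimate gives $|\varrho-r|v||\le2\sigma r$ and
$|\nabla_y\varrho|\le1+\sigma$. The second gives
$|\varrho\circ F_1-\varrho|\le C\sigma^{2M-3}$. It remains to choose $M$ large
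in terms of $d$ and $\gamma$.
\end{proof}

\subsection{Backward orbits and volume}

\begin{proof}[Proof of Theorem~\ref{T3}]
If $\eps\le ch^2$, Lemma~\ref{core} gives a global attractor. We may thus
assume
\begin{equation}\label{range}
 \eps^{1/\gamma}\le h\le C\sqrt\eps=C\sigma^{12d}.
\end{equation}

\smallskip\noindent
\emph{A ball in the basin.}
Apply Lemma~\ref{nf} to the family with potential $sV/\eps$, taking
$\tau=(h,s)$, $a=0$ and $\omega=\alpha$. Then set $s=\eps$. The change of
coordinates is the identity for $s=0$, so it is $O(\eps)$-close to the identity
in $C^1$. On $\{|J|\le2\sigma\}$ we have $|J|+|\tau|^{1/2}\le C\sigma$. By
\eqref{weight} and \eqref{range}, the remainder is at most $ch^2$ in $C^1$ if
the order of the normal form is large enough. Lemma~\ref{core} gives a
Lipschitz invariant graph whose basin $B$ contains
$U=\T^d\times\{|y|\le\sigma\}$.

\smallskip\noindent
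\emph{The speed of backward orbits.}
Let $z_n=(x_n,y_n)=F_\lambda^{-n}(z_0)$, and suppose that $|y_0|\le Y$ with
$\sigma\le Y\le R$. Take $r$ and $\varrho$ from Lemma~\ref{distance}. By
\eqref{range}, one step changes $y$ by at most $C(h+\eps)\le\sigma r$. Recall
that $F_\lambda^{-1}=D_\lambda^{-1}F_1^{-1}$. As long as $|y_n-y_0|\le r$, we
therefore have
\[
 \varrho(z_{n+1})-\varrho(z_n)
 \le\sigma^2h+(1+\sigma)\frac h\lambda(Y+2r)\le(1+C\sigma)hY .
\]
Here we used $r\le\sigma^2\le\sigma Y$. Put $n_*=\lfloor r/(2hY)\rfloor$. By
induction, for $n\le n_*$,
\[
 |y_n-y_0|\le(1+C\sigma)nhY+C\sigma r\le r .
\]
Since $n_*hY\ge r/4$, it follows that
\[
 |y_n|\le Y\bigl(1+(1+C\sigma)n_*h\bigr)\le Y\lambda^{-(1+C_1\sigma)n_*}
 \qquad(n\le n_*),
\]
for some constant $C_1$. The last factor is at most $1+C\sigma$, because
$n_*h\le r/Y\le\sigma$.

Start with $z_0\in U$ and $Y=\sigma$, and repeat this argument from $z_{n_*}$,
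with $Y$ replaced by the new bound. We obtain
\begin{equation}\label{speed}
 |y_n|\le(1+C\sigma)\,\sigma\,\lambda^{-(1+C_1\sigma)n},
\end{equation}
as long as the right side does not exceed $R$.

\smallskip\noindent
\emph{Conclusion.}
Let $n$ be the largest integer for which the right side of \eqref{speed} is at
most $R$. Then $\lambda^{-n}\ge(R/\sigma)(1-C\sigma\log(1/\sigma))$. The set
$F_\lambda^{-n}(U)$ is contained in $B\cap\{|y|\le R\}$, and its volume is
\[
 \lambda^{-nd}m(U)\ge\bigl(1-C\sigma\log(1/\sigma)\bigr)\,
 m\bigl(\T^d\times\{|y|\le R\}\bigr).
\]
Since $\sigma\log(1/\sigma)\le C\eps^{1/(25d)}$, the theorem follows.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ar} V.~I. Arnold, \emph{Small denominators and problems of stability
of motion in classical and celestial mechanics}, Russian Math. Surveys
\textbf{18} (1963), no.~6, 85--191.

\bibitem{AKN} V.~I. Arnold, V.~V. Kozlov and A.~I. Neishtadt,
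\emph{Mathematical Aspects of Classical and Celestial Mechanics}, 3rd ed.,
Springer, 2006.

\bibitem{BDG} M.~V. Bartuccelli, J.~H.~B. Deane and G.~Gentile,
\emph{Attractiveness of periodic orbits in parametrically forced systems with
time-increasing friction}, J. Math. Phys. \textbf{53} (2012), 102703.

\bibitem{BG} G.~Benettin and A.~Giorgilli, \emph{On the Hamiltonian
interpolation of near-to-the-identity symplectic mappings with application to
symplectic integration algorithms}, J. Stat. Phys. \textbf{74} (1994),
1117--1143.

\bibitem{BC} L.~Biasco and L.~Chierchia, \emph{Low-order resonances in weakly
dissipative spin--orbit models}, J. Differential Equations \textbf{246}
(2009), 4345--4370.

\bibitem{BF} M.~Brin and M.~Freidlin, \emph{On stochastic behavior of perturbed
Hamiltonian systems}, Ergodic Theory Dynam. Systems \textbf{20} (2000), 55--76.

\bibitem{CCL1} R.~Calleja, A.~Celletti and R.~de la Llave, \emph{A KAM theory
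for conformally symplectic systems: efficient algorithms and their
validation}, J. Differential Equations \textbf{255} (2013), 978--1049.

\bibitem{CCL2} R.~Calleja, A.~Celletti and R.~de la Llave, \emph{Local behavior
near quasi-periodic solutions of conformally symplectic systems}, J. Dynam.
Differential Equations \textbf{25} (2013), 821--841.

\bibitem{CC08} A.~Celletti and L.~Chierchia, \emph{Measures of basins of
attraction in spin-orbit dynamics}, Celestial Mech. Dynam. Astronom.
\textbf{101} (2008), 159--170.

\bibitem{CC09} A.~Celletti and L.~Chierchia, \emph{Quasi-periodic attractors in
celestial mechanics}, Arch. Ration. Mech. Anal. \textbf{191} (2009), 311--345.

\bibitem{FGHY} U.~Feudel, C.~Grebogi, B.~R. Hunt and J.~A. Yorke, \emph{Map
with more than 100 coexisting low-period periodic attractors}, Phys. Rev. E
\textbf{54} (1996), 71--81.

\bibitem{GP} P.~Goldreich and S.~Peale, \emph{Spin-orbit coupling in the solar
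system}, Astron. J. \textbf{71} (1966), 425--438.

\bibitem{He} J.~Henrard, \emph{Capture into resonance: an extension of the use
of adiabatic invariants}, Celestial Mech. \textbf{27} (1982), 3--22.

\bibitem{KMW} D.~Kong, J.~E. Massetti and L.~Wang, \emph{Quantitative
persistence and regularity of invariant graphs for dissipative twist maps},
arXiv:2610.35068.

\bibitem{La} V.~F. Lazutkin, \emph{KAM Theory and Semiclassical Approximations
to Eigenfunctions}, Springer, 1993.

\bibitem{LW} Q.~Li and L.~Wang, \emph{On the dynamics of invariant graphs for
dissipative twist maps}, arXiv:2506.04938.

\bibitem{Lo} P.~Lochak, \emph{Canonical perturbation theory via simultaneous
approximation}, Russian Math. Surveys \textbf{47} (1992), no.~6, 57--133.

\bibitem{Ma} J.~E. Massetti, \emph{Attractive invariant circles \`a la
Chenciner}, Regul. Chaotic Dyn. \textbf{28} (2023).

\bibitem{Mo} J.~Moser, \emph{On invariant curves of area-preserving mappings of
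an annulus}, Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. II (1962), 1--20.

\bibitem{Ne} A.~I. Neishtadt, \emph{Averaging method for systems with
separatrix crossing}, Nonlinearity \textbf{30} (2017), 2871--2917.

\bibitem{Po} J.~P\"oschel, \emph{Integrability of Hamiltonian systems on Cantor
sets}, Comm. Pure Appl. Math. \textbf{35} (1982), 653--696.

\bibitem{SZ} D.~Salamon and E.~Zehnder, \emph{KAM theory in configuration
space}, Comment. Math. Helv. \textbf{64} (1989), 84--132.

\bibitem{Sh} Z.~Shang, \emph{A note on the KAM theorem for symplectic
mappings}, J. Dynam. Differential Equations \textbf{12} (2000), 357--383.

\bibitem{SW} A.~Sorrentino and L.~Wang, \emph{On the destruction of invariant
Lagrangian graphs for conformal symplectic twist maps}, arXiv:2504.06773.

\bibitem{ZZ} R.~Zhou and J.~Zhang, \emph{The breakdown of invariant graphs for
dissipative standard maps}, arXiv:2611.40312.
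\end{thebibliography}

\end{document}
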